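\documentclass[preprint,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}

\begin{document}
\title{Energy-dependent separation of variables in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A natural Hamiltonian system on a surface is separable at a given energy when its Jacobi metric has a nontrivial 2nd-rank Killing tensor. We give the local classification of the analytic systems which are separable at every energy, allowing the separating variables to change with the energy. The kinetic metric is arbitrary and may have either signature. Separability at a fixed finite number of energies already implies separability at all of them. If the system is not strongly separable in the usual sense, then in suitable complex null coordinates the conformal Killing tensor has polynomial components of degree at most four, and the system belongs to one of fourteen explicit families. Eleven families have a second invariant of degree at most four in the momenta, and the other three have one of degree at most six. A single system can pass through the Hamilton-Jacobi, linear/null and complex/harmonic types of separation as the energy varies.
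\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Separability of 2-dimensional systems at one energy (weak) and at arbitrary energy (strong) was studied by Rosquist and Pucacco \cite{geom} for positive definite metrics. Building on \cite{ru}, Pucacco and Rosquist \cite{pr} treated the indefinite case. They found three structures, Hamilton-Jacobi, complex/harmonic and linear/null, and listed the strongly separable systems on the Minkowski plane. That list is obtained by asking that one conformal Killing tensor serve for all values of the energy.

Here we remove this requirement, and also the flatness of the kinetic metric. We ask only that each Jacobi metric have some nontrivial Killing tensor of rank two. The resulting class lies between the weakly and the strongly separable systems, and we determine it completely in the local analytic setting. Besides the strongly separable systems it consists of the fourteen families of Table~\ref{tab}. No assumption is made on the way the Killing tensor depends on the energy.

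The later theory concerns a single metric, or an invariant which is quadratic at arbitrary energy. Normal forms at generic points are given in \cite{bmp}, closed surfaces are treated in \cite{matveev}, and the analytic normal forms at singular points were recently obtained by Akpan and Bolsinov \cite{ab}. Separability on a range of energies, and weakly integrable systems which turn out to be strongly integrable, are mentioned as open issues in \cite{config}. The closest work to ours is \cite{kr,kprs,pr17}, where higher-order invariants are found for particular systems by means of weak or energy-dependent invariants of low order. The underlying mechanism is the coupling constant metamorphosis \cite{hgdr,kmp}. Individual members of our families are certainly known, from these papers or from lists of quartic invariants such as \cite{yehia}. What is new, to our knowledge, is the complete list for an arbitrary metric and the resulting bound on the degree of the invariant. The answer is closely related to the superintegrable metrics of Darboux and Koenigs \cite{koenigs,kkmw,dy}, although their classification is not used in the proof.

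In Sect.~II we set up the equations and state the result. In Sect.~III we show by analytic continuation that the conformal Killing tensor is polynomial and the Jacobi metric meromorphic. In Sect.~IV we work through the cases that remain. Sect.~V contains examples and conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric formulation}

\subsection{Killing tensors of the Jacobi metric}

In null coordinates $x,y$ a natural Hamiltonian on a surface can be written as
\begin{equation}\label{ham}
   H=\frac{\Phi(x,y)-p_xp_y}{G(x,y)}\ ,\qquad G\neq0\ .
\end{equation}
The kinetic metric is proportional to $G\,dx\,dy$ and the potential is $\Phi/G$. The coordinates are real for indefinite metrics and complex conjugate for definite ones. We cover both cases by taking $\Phi$ and $G$ holomorphic on a small bidisc in $\CC^2$. All constants and coordinate changes are allowed to be complex.

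At energy $E$ the orbits are those of the null Hamiltonian
\begin{equation}
   {\cal H}=-p_xp_y+\Gamma=0\ ,\qquad \Gamma=\Phi-EG\ ,
\end{equation}
and $\Gamma\,dx\,dy$ is the Jacobi metric. After eliminating $p_xp_y$, a second-rank Killing tensor corresponds to an invariant
\begin{equation}\label{inv}
   I=a\,p_x^2+b\,p_y^2-K\ .
\end{equation}
It is conserved exactly when $a=a(x)$, $b=b(y)$ and
\begin{equation}\label{trace}
   K_y=2a\Gamma_x+a'\Gamma\ ,\qquad K_x=2b\Gamma_y+b'\Gamma\ .
\end{equation}
The integrability condition for $K$ is the generalized Darboux equation \cite{pr}
\begin{equation}\label{darboux}
   \cD_a\Gamma=\hD_b\Gamma\ ,\qquad
   \cD_a=2a\partial_x^2+3a'\partial_x+a''\ ,\quad
   \hD_b=2b\partial_y^2+3b'\partial_y+b''\ .
\end{equation}
The pair $(a,b)$ is the conformal Killing tensor. The expressions $\Gamma\,dx\,dy$, $dx^2/a$ and $dy^2/b$ are invariant under changes of null coordinates.

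We call the system \emph{separable at $E$} if \eqref{darboux} has a solution $(a,b)\ne(0,0)$, and \emph{strongly separable} if one such pair is a solution for all $E$. The equation is linear in $(a,b)$, so a real system at a real energy has a real solution whenever it has a complex one. In the indefinite case the separation is Hamilton-Jacobi, complex/harmonic or linear/null according as $ab$ is positive, negative or zero \cite{pr}. Note that the system is strongly separable if one of the conditions
\begin{equation}\label{easy}
   \Gamma_{xx}=0\ ,\qquad \Gamma_{yy}=0\ ,\qquad \Gamma=f(x+y)+g(x-y)
\end{equation}
holds for all $E$. The corresponding pairs are $(1,0)$, $(0,1)$ and $(1,1)$.

If $ab\ne0$, the variables $W=\int dx/\sqrt a$ and $\hat W=\int dy/\sqrt b$ turn \eqref{darboux} into the wave equation, so that
\begin{equation}\label{sep}
   \sqrt{ab}\;\Gamma=B(W+\hat W)-C(W-\hat W)\ ,\qquad K=2(B+C)+{\rm const}\ .
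\end{equation}
It follows that $K\Gamma$ is again a solution with the same $(a,b)$. This is the familiar recursion for separable potentials (cf.~\cite{woj}).

\subsection{The fourteen families}

By ``linear in $E$'' we mean a polynomial of degree at most one. Throughout, $s=x+y$ and $t=x-y$.

\begin{theorem}\label{main}
Let $\Phi$ and $G$ be analytic and let the system \eqref{ham} be separable at more than $106$ energies. Then either it is strongly separable or, near a generic point and in suitable null coordinates,
\begin{equation}\label{form}
   \Phi-EG=\sum_i q_iM_i+\sum_j c_jV_j\ .
\end{equation}
Here the $M_i$ and $V_j$ are taken from one row of Table~\ref{tab}, the $q_i$ are constants, and the $c_j$ and the parameters $r_k$ are linear in $E$.

Conversely, every system of the form \eqref{form} is separable at all energies. It has a second invariant at arbitrary energy which is polynomial in the momenta, of degree at most four in the rows {\rm N, D, K} and at most six in the rows {\rm S}.
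\end{theorem}

\begin{table}
\centering\footnotesize
\begin{tabular}{l|l|l|l}
\hline
 & conformal Killing tensor & $M_i$ & $V_j$\\
\hline
N & $a=Q(x,x)$ & $Q(x,y)/t^4$ & $t^{-2}$\\
\hline
D1 & $a=r_0x+r_1$, $b=r_0y+r_2$ & $s\,[r_0(2s^2-t^2)+4r_2x+4r_1y]$ & $s$, $1$\\
\hline
D2 & $a=r_2x^2+r_1x+r_0$ & $(2r_2xy+r_1s+2r_0)/t^4$, \ $2r_2xy+r_1s$ & $t^{-2}$, $1$\\
\hline
D3 & $a=r_0x^2+r_1$, & $4r_0x^2y^2+r_2x^2+r_1y^2$, & $xy$, $1$\\
   & $b=r_0y^2+r_2$ & $xy\,(2r_0x^2y^2+r_2x^2+r_1y^2)$ & \\
\hline
D4 & $a=r_2x^4+r_1x^2+r_0$ & $(r_2x^2y^2\pm r_1xy+r_0)/(x\mp y)^4$ & $(x\mp y)^{-2}$\\
\hline
K1 & $a=r_1(x^4+1)+r_0x^2$ & $[r_1(x^2y^2+1)\pm r_0xy]/(x\mp y)^4$, & $(x\mp y)^{-2}$,\\
   & & $[r_1(x^2+y^2)\pm r_0xy]/(xy\mp1)^4$ & $(xy\mp1)^{-2}$\\
\hline
K2 & $a=r_1x^2+r_0$ & $(r_1xy\pm r_0)/(x\mp y)^4$, \ $4r_1x^2y^2+r_0(x^2+y^2)$, & $(x\mp y)^{-2}$,\\
   & & $xy\,[2r_1x^2y^2+r_0(x^2+y^2)]$ & $xy$, $1$\\
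\hline
K3 & $a=r_1x+r_0$ & $(r_1s+2r_0)/t^4$, \ $r_1(2s^3-st^2)+4r_0s^2$, & $t^{-2}$,\\
   & & $r_1(16s^4-12s^2t^2+t^4)+32r_0s^3$, & $4s^2-t^2$,\\
   & & $r_1(16s^5-16s^3t^2+3st^4)+2r_0(16s^4-t^4)$ & $s$, $1$\\
\hline
K4 & $a=r_1x^2+r_0$, $b=r_1$ & $(2r_1x^3+r_0x)e^{\pm4y}$, \ $(4r_1x^2+r_0)e^{\pm3y}$ & $xe^{\pm2y}$, $e^{\pm y}$\\
\hline
K5 & $a=4r_1x+r_0$, $b=r_1$ & $r_1(5y^4+10xy^2+x^2)+r_0y^2$, & $y^3+xy$,\\
   & & $r_1(3y^5+10xy^3+3x^2y)+r_0y^3$, & $3y^2+x$,\\
   & & $r_1(7y^6+35xy^4+21x^2y^2+x^3)+r_0(5y^4+3xy^2)$, & $y$, $1$\\
   & & $r_1(y^7+7xy^5+7x^2y^3+x^3y)+r_0(y^5+xy^3)$ & \\
\hline
K6 & $a=r_1$, $b=r_0$ & $r_0x^2+r_1y^2$, \ $xy\,(r_0x^2+r_1y^2)$, & $xy$, $x$,\\
   & & $x\,(r_0x^2+3r_1y^2)$, \ $y\,(3r_0x^2+r_1y^2)$ & $y$, $1$\\
\hline
S1 & $a=(r_1x^2+r_0)^2$ & $(r_1xy\pm r_0)/(x\mp y)^3$ & $(x\mp y)^{-2}$\\
\hline
S2 & $a=(r_1x+r_0)^2$ & $(r_1s+2r_0)/t^3$, \ $r_1xy+r_0s$ & $t^{-2}$, $1$\\
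\hline
S3 & $a=r_2^2x^2+r_1r_2x+4r_0r_2-\frac34r_1^2$, & $(r_2x^2+r_1x+r_0)e^{\pm3y}$, & $e^{\pm y}$\\
   & $b=r_2^2$ & $(2r_2x+r_1)e^{\pm2y}$ & \\
\hline
\end{tabular}
\caption{The families with energy-dependent separation. Where $b$ is not given, it is the polynomial $a$ evaluated at $y$. Each choice of upper or lower signs is a separate entry. In row N, $Q$ is a symmetric polynomial of degree at most two in each variable, and the $r_k$ are its coefficients.}\label{tab}
\end{table}

The labels refer to the Neumann system, to Darboux and Koenigs, and to the sextic invariant. In the rows D and K the $V_j$ admit respectively three and two independent pairs $(a,b)$, so they span metrics from the Darboux--Koenigs list.

The converse statement is a verification. The polynomial and exponential entries are checked by substitution, using
\[
   \cD_{x^k}\,x^n=(2n+k)(n+k-1)\,x^{n+k-2}\ .
\]
For the entries with poles let $a=R(x)$ and $b=R(y)$, where $R(x)=Q(x,x)$ is any quartic. Since $Q=R(x)-\frac12tR'(x)+t^2q(x)$ for some polynomial $q$, equations \eqref{trace} hold for $\Gamma=t^{-2}$ and $K=-2Q/t^2$. Hence $t^{-2}$ and $Q/t^4$ are solutions of \eqref{darboux}.

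Next let $R=v^2$ with $v$ quadratic, and let $v(x,y)$ be the symmetric bilinear polynomial with $v(x,x)=v(x)$. Then $\Gamma=v(x,y)/t^3$ satisfies $\partial_x(v(x)\Gamma)+\partial_y(v(y)\Gamma)=0$. It is a solution because $\cD_{v^2}\Gamma=2\partial_x\bigl(v\,\partial_x(v\Gamma)\bigr)$. We thus have the three solutions
\begin{equation}\label{poles}
   \frac1{t^2}\ ,\qquad \frac{v(x,y)}{t^3}\quad(\text{if }R=v^2)\ ,\qquad \frac{Q(x,y)}{t^4}\ .
\end{equation}
The remaining entries are their transforms under maps $y\to\mu(y)$ which preserve $dy^2/R$.

If the tabulated pair vanishes at some energy, then $\Gamma$ is there a combination of the $V_j$ or is linear in $x$, and so it is still separable. Finally, if $(a,b)$ has degree $d$ in $E$, then $K$ can be taken of degree at most $d+1$. Replacing $E$ by $H$ in \eqref{inv} gives an invariant of degree at most $2d+2$.

The rest of the paper proves the direct statement. \emph{From now on the system satisfies the hypothesis of the theorem and is not strongly separable.}

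%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dependence of the Killing tensor on the energy}

\subsection{Rational dependence}\label{rational}

Put $\Delta=\Gamma\Gamma_{xy}-\Gamma_x\Gamma_y$, a polynomial of degree at most two in $E$. Suppose that $\Delta$ vanishes identically. Then $\Gamma(x,y)\Gamma(0,0)=\Gamma(x,0)\Gamma(0,y)$ for all $E$. At the energy where $\Gamma(0,0)=0$ one factor on the right vanishes identically, say the second. It follows that $\Gamma=\varphi(x,E)\psi(y)$, which is strongly separable with the pair $(0,\psi^{-2})$. We may therefore place the origin at a point where $\Delta(0,0;E)$ is not the zero polynomial.

Equations \eqref{trace} give
\begin{equation}\label{asolve}
   2a\Delta=\Gamma K_{yy}-\Gamma_yK_y\ ,\qquad
   K_y=2a(0)\Gamma_x(0,y)+a'(0)\Gamma(0,y)+\int_0^x\hD_b\Gamma\,dx\ .
\end{equation}
Let ${\bf c}\in\CC^8$ collect the values at the origin of $a$, $b$ and their first three derivatives. Set $y=0$ in \eqref{asolve}, and do the same with $x$ and $y$ exchanged. Every solution at an energy with $\Delta(0,0;E)\ne0$ then has the form
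\begin{equation}\label{cand}
   a=\frac{N(x,E)\,{\bf c}}{\Delta(x,0;E)}\ ,\qquad
   b=\frac{\hat N(y,E)\,{\bf c}}{\Delta(0,y;E)}\ .
\end{equation}
The row vectors $N,\hat N$ are determined by $\Phi$ and $G$ and have degree at most two in $E$.

Now require of ${\bf c}$ that the functions \eqref{cand} satisfy \eqref{darboux} and have the initial values ${\bf c}$. We clear denominators with $\Delta(x,0;E)^3\Delta(0,y;E)^3$ in the first condition and with $\Delta(0,0;E)^4$ in the second. The result is a set of homogeneous linear equations for ${\bf c}$ whose coefficients have degree at most $13$ in $E$. Its $8\times8$ minors have degree at most $104$. At most two energies have been excluded, so by hypothesis the minors vanish at more than $104$ values, and hence identically. There is then a nonzero solution ${\bf c}(E)$ polynomial in $E$.

We conclude that \eqref{darboux} has a nonzero solution $a(x,E)$, $b(y,E)$ which is \emph{rational in $E$}, and we fix one. For a comparison with the general theory of obstructions to quadratic invariants, see \cite{kruglikov}.

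\subsection{The linear/null case}

Suppose that $b=0$ identically. Then $K_y=k(y,E)$ does not depend on $x$, and it is rational in $E$. By \eqref{asolve} the function $u=\Gamma k_y-\Gamma_yk$ equals $2a\Delta$. The operator $2a\partial_x+a'$ maps $\Gamma$ to $k$ and $\Gamma_y$ to $k_y$, so it annihilates $u$. Thus $au^2$ is independent of $x$, and $u^3=2(au^2)\Delta$.

At $y=0$ write $u=r(E)u_0(x,E)$, where $u_0$ is a polynomial in $E$ all of whose roots vary with $x$. Each of these roots is at least a triple root of $\Delta$, which has degree at most two. Hence $u_0$ does not depend on $E$, and the pair $(u_0^{-2},0)$ makes the system strongly separable.

It follows that neither $a$ nor $b$ vanishes identically. Moreover, \emph{$b/a$ depends on $E$}, since otherwise $(a,b)$ would be a function of $E$ times a fixed pair. We call an energy \emph{admissible} if $a$ and $b$ are finite and not identically zero there. This excludes finitely many values.

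\subsection{A system of finite type}

We now regard $(a,b)$ as given and $(\Phi,G)$ as the unknowns.

\begin{lemma}\label{finite}
Consider a point at which $a,b$ are holomorphic, $a\neq0$, and $b/a$ takes distinct values $\lambda_1,\lambda_2,\lambda_3$ for three energies $E_1,E_2,E_3$. Near it, twelve linear combinations of the derivatives of $\Phi$ and $G$, among them a basis of the span of $\Phi$ and $G$, satisfy a closed first-order linear system with holomorphic coefficients. In particular the solutions $(\Phi,G)$ form a space of dimension at most twelve, and they can be continued along any path consisting of such points.
\end{lemma}

\pf Let $u_i=\Phi-E_iG$ and $\square_i=\partial_x^2-\lambda_i\partial_y^2$, and work modulo terms of lower order. Then $\square_iu_i\equiv0$, and the $u_i$ satisfy a linear relation with three nonzero constant coefficients.

Applying $\square_3$ to this relation expresses $\square_3u_2$ through $\square_3u_1$. Together with $\square_2u_2\equiv0$, this gives $\partial_x^2u_2$ and $\partial_y^2u_2$ in terms of the second derivatives of $u_1$. Applying $\square_2\square_3$ gives $\square_2\square_3u_1\equiv0$, and therefore $(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)\partial_y^4u_1\equiv0$.

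By induction on the order, every derivative of $u_1$ and $u_2$ is a linear combination of $\partial_x^i\partial_y^ju_1$ with $i\le1$, $j\le3$ and $\partial_x^i\partial_y^ju_2$ with $i,j\le1$. \epf

The same proof works with $\partial_x,\partial_y$ replaced by any two commuting vector fields. The coefficients of the closed system are polynomials in the $(\lambda_i-\lambda_j)^{-1}$ and in the coefficients of the three equations and their derivatives.

\subsection{Analytic continuation}

The next step follows the classical way of extending a solution of an addition theorem, in which the equation is used to enlarge the domain by a fixed factor.

\begin{lemma}\label{extend}
Let $E_0$ be admissible. Choose coordinates, centred at a generic point, in which $a=b=1$ for $E=E_0$. Then $a$ and $b$ are rational functions of $E$ whose coefficients are meromorphic on all of $\CC$.
\end{lemma}

\pf Write $a$ and $b$ in lowest terms, with denominators equal to $1$ at $E_0$. Suppose that their coefficients are meromorphic for $|x|,|y|<\tau$. We show that $\tau$ can be replaced by $3\tau/2$. Normalize $W(0,E)=\hat W(0,E)=0$, so that $W=x$ and $\hat W=y$ at $E_0$. All functions below are germs along $E=E_0$, and are continued along paths on which $E=E_0$.

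\emph{Step 1: the functions $B$ and $C$.} Let $Z$ be the subset of the bidisc where a coefficient has a pole or $b/a$ is independent of $E$. The generic origin is not in $Z$. By Lemma~\ref{finite}, $\Phi$ and $G$ continue along every path avoiding $Z$, and so do $W$ and $\hat W$.

Let $\Lambda_\pm$ be the set of $u$ with $|u|<2\tau$ for which the line $x\pm y=u$ lies in $Z$. These sets are discrete, and each of the other lines $x\pm y=u$ meets $Z$ in a discrete set. A path in $|u|<2\tau$ avoiding $\Lambda_+$ is therefore, up to parametrization, the image under $x+y$ of a path avoiding $Z$. Indeed, one can lift it piece by piece and join the pieces inside lines $x+y={\rm const}$. By \eqref{sep},
\[
   2B'=(\partial_W+\partial_{\hat W})\bigl(\sqrt{ab}\;\Gamma\bigr)\ .
\]
Hence $B$ and its primitive $B_1$ continue along every path in $|u|<2\tau$ avoiding $\Lambda_+$. The same holds for $C$ and its primitive $C_1$, with $\Lambda_-$.

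\emph{Step 2: a ruled surface.} By \eqref{sep} we have $\int_0^x\Gamma\,dx=F(W(x,E),y,E)$, where
\[
   F(w,y,E)=\hat W_y\bigl[B_1(w+\hat W)-C_1(w-\hat W)-B_1(\hat W)+C_1(-\hat W)\bigr]\ .
\]
Fix a small generic $y$ and consider the surface ${\bf X}(w,E)=(E,F,F_y)$ in $\CC^3$. By Step 1, ${\bf X}$ continues along every path in $|w|<3\tau/2$ which avoids the discrete set $\Lambda(y)=(\Lambda_+-y)\cup(\Lambda_-+y)$.

Since $\Gamma$ is linear in $E$, the curves $x={\rm const}$ on this surface are straight lines. Define $\xi$ by $\xi(W(x,E),E)=W_E(x,E)$. Then
\begin{equation}\label{ruling}
   (\partial_E+\xi\partial_w)^2\,{\bf X}=0\ .
\end{equation}
The surface is not a plane, because its sections $E={\rm const}$ have tangent $(\Gamma,\Gamma_y)$ and $\Delta\neq0$. Taking the determinant of \eqref{ruling} with ${\bf X}_w$ and ${\bf X}_E$ gives a quadratic equation for $\xi$, with leading coefficient $\pm\Delta W_x^{-3}\ne0$. Its coefficients lie in the field ${\cal F}$ generated over $\CC$ by the components of ${\bf X}$ and their derivatives.

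We claim that $\xi\in{\cal F}$. If not, the conjugation of the quadratic extension ${\cal F}(\xi)$ commutes with $\partial_w$ and $\partial_E$, so the other root also satisfies \eqref{ruling}. The surface is then doubly ruled, and is therefore part of a smooth quadric. But on a smooth quadric the direction of each ruling is a rational function of the point. This gives $\xi\in{\cal F}$ after all.

\emph{Step 3: the function $a$.} For $j\ge1$ the Taylor coefficient $\partial_E^jW(x,E_0)$ is the value of $(\partial_E+\xi\partial_w)^{j-1}\xi$ at $(x,E_0)$. By Step 2 it continues meromorphically along every path in $|x|<3\tau/2$ avoiding $\Lambda(y)$. It does not depend on $y$, and we can choose a second value $\tilde y$ for which $\Lambda(\tilde y)$ is disjoint from $\Lambda(y)$. Every branch is thus meromorphic at the points of $\Lambda(y)$ as well. So the coefficient is single-valued and meromorphic in $|x|<3\tau/2$.

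The same is then true of the Taylor coefficients of $a=W_x^{-2}$. The numerator and denominator of a rational function are recovered from finitely many Taylor coefficients by solving linear equations, so they extend too. The argument for $b$ is symmetric. \epf

\subsection{The conformal Killing tensor is a quartic}

We call $a$ \emph{rigid} if it is the product of a function of $E$ and a function of $x$, and \emph{moving} otherwise, and likewise for $b$. If $a$ is rigid we choose $x$ so that $a=a(E)$.

\begin{lemma}\label{quartic}
If $a$ is moving, then in a suitable coordinate it is a polynomial in $x$ of degree at most four.
\end{lemma}

\pf Put $\omega_E=dx^2/a(x,E)$ for admissible $E$. Given $E_0$, Lemma~\ref{extend} provides a coordinate $w_0\in\CC$ with $\omega_{E_0}=dw_0^2$ in which all $\omega_E$ are meromorphic. Let ${\cal G}_0$ be the group of maps $w_0\to\pm w_0+c$ which preserve every $\omega_E$. It is discrete, because some ratio $\omega_E/\omega_{E_0}$ is not constant.

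Adding at most two points to $\CC/{\cal G}_0$ gives a compact curve $X_0$, a torus or a sphere. On it $\omega_{E_0}$ is meromorphic and has no zeros. In the case of the sphere the orders of its poles are
\begin{equation}\label{patterns}
   (1,1,1,1)\ ,\quad(1,1,2)\ ,\quad(2,2)\ ,\quad(1,3)\quad\text{or}\quad(4)\ .
\end{equation}
The simple poles are the branch points of the quotient map, and the others are the added points.

Let $w_1$, ${\cal G}_1$, $X_1$ belong in the same way to another energy $E_1$. Let $Y$ be $\CC/{\cal G}_0$ without the branch points and without the zeros and poles of $\omega_{E_1}$. The function $w_1=\int\sqrt{\omega_{E_1}}$ continues along every path in $Y$. Two of its branches differ by a map $w_1\to\pm w_1+c$ which preserves all $\omega_E$, that is, by an element of ${\cal G}_1$. We obtain a holomorphic map $Y\to X_1$ which preserves all $\omega_E$.

This map is injective. If two points have the same image, there is a local biholomorphism from one to the other preserving all $\omega_E$. It preserves $dw_0^2$, so it comes from ${\cal G}_0$, and the points coincide.

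An injective holomorphic map into a compact curve extends across isolated punctures and remains injective. Applying this first in $\CC/{\cal G}_0$ and then at the added points, we get an isomorphism $X_0\to X_1$. Hence every $\omega_{E_1}$ is meromorphic and without zeros on $X_0$. On a torus these differentials would all be proportional, and $a$ would be rigid. So $X_0$ is a sphere, and $a$ is a polynomial of degree at most four. \epf

We regard $a$ as having four roots on the sphere, counting $\infty$. A root is \emph{fixed} if it is the same for all $E$, and \emph{moving} otherwise. At least one root is moving. By construction, the only local map of the sphere which preserves all $\omega_E$ is the identity.

\subsection{Singularities of the Jacobi metric}

We return to Step 1 of Lemma~\ref{extend}, now with $\tau=\infty$. If $\Lambda_+$ and $\Lambda_-$ are empty, $B$ and $C$ are entire. Suppose instead that $u\in\Lambda_+$; the case of $\Lambda_-$ differs only by the sign of $\hat W$. Then $a(x,E)=b(u-x,E)$ for all $E$. Since $b/a$ depends on $E$, both $a$ and $b$ are moving. The map $x\to u-x$ identifies their spheres in such a way that
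\begin{equation}\label{equal}
   a=R(x,E)\ ,\qquad b=R(y,E)\ .
\end{equation}
By the last remark of the previous subsection this identification is unique. Thus all the singular lines, for every $E_0$, project to the diagonal $x=y$.

\begin{lemma}\label{mero}
For all but finitely many $E$, the functions $B$ and $C$ are meromorphic on $\CC$.
\end{lemma}

\pf It is enough to examine an arbitrary branch of $B$ at a point of $\Lambda_+$. Near a generic point of the diagonal put $\rho=R^{-1/2}$, and shift the argument of $B$ so that it becomes $U=\int_y^x\rho(z,E)\,dz$. We write $f\equiv0$ if $f$ extends holomorphically across the diagonal.

The term with $C$ is regular here. So if $B_2''=B$, then $\Gamma\equiv\pm\partial_x\partial_yB_2(U,E)$. Since $\Gamma_{EE}=0$, the function $J=\partial_E^2[B_2(U(x,y,E),E)]$ has $J_{xy}\equiv0$. It differs from a holomorphic function by a sum $f(x)+g(y)$. Both $f$ and $g$ are regular, because the diagonal is transversal to the coordinate lines. Thus $J\equiv0$.

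Now fix $E$ and use $U,y$ as coordinates. Write $U_E=\alpha U$ and $U_{EE}=\beta U$, with $\alpha,\beta$ holomorphic. Then
\begin{equation}\label{secondE}
   \alpha^2U^2B_2''+\beta\,UB_2'+2\alpha\,U\partial_EB_2'+\partial_E^2B_2\equiv0\ .
\end{equation}
At $U=0$ we have $\alpha=\rho_E/\rho$ and $\beta=\alpha^2+\alpha_E$. Let $e(E)$ be a moving root of multiplicity $m$. For generic $E$ we have, as $y\to e$,
\begin{equation}\label{limit}
   \alpha\simeq\frac{m\,e'(E)}{2(y-e)}\ ,\qquad \beta\simeq\Bigl(1+\frac2m\Bigr)\alpha^2\ .
\end{equation}
In particular $\alpha_y$ does not vanish identically. Applying $\alpha_y^{-1}\partial_y$ twice to \eqref{secondE} gives
\begin{equation}
   U^2B_2''+\gamma\,UB_2'\equiv0\ ,\qquad
   \gamma=\frac{1}{2\alpha_y}\,\partial_y\Bigl(\frac{\beta_y}{\alpha_y}\Bigr)\ .
\end{equation}
If $\gamma$ depends on $y$, one more derivative shows that $B_2'$ is meromorphic at $U=0$.

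Otherwise $\gamma=\gamma(U)$, and $\gamma(0)=1+2/m$ by \eqref{limit}. The function $f=UB_2'$ satisfies $Uf'+(\gamma-1)f\equiv0$, so
\[
   f=f_1(U)+\kappa\,U^{-2/m}f_2(U)\ ,
\]
with $f_1,f_2$ holomorphic and $f_2(0)=1$. For $m\le2$ this is meromorphic.

For $m\ge3$ the pattern \eqref{patterns} is $(1,3)$ or $(4)$. The group ${\cal G}_0$ then contains no translations, and $\Lambda_+$ is a single point. A large circle in the $W$ plane, at fixed generic $\hat W$, projects to a small loop about the moving root, covered once or twice. By Lemma~\ref{finite}, applied with three other energies, $\Gamma$ has no monodromy along this loop. Hence $B'$ has none either, and $\kappa=0$. \epf

A piecewise smooth path which avoids the fixed roots of $a$ and $b$ avoids all their roots for suitable generic energies, and two energies determine $\Phi$ and $G$. By Lemma~\ref{mero} and \eqref{sep}, $\Phi$ and $G$ continue meromorphically along every such path. At a fixed simple root $e$, the variables $W$ and $\sqrt{x-e}$ are equivalent local coordinates, so $\Gamma\,dx$ is regular in $\sqrt{x-e}$ for generic $y$.

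We therefore delete any fixed multiple root and pass to a simply connected cover ${\cal X}$, branched to order two over the fixed simple roots. Let $\Pi$ be its deck group. The fixed roots have total multiplicity at most three, which leaves the following possibilities.
\begin{itemize}
\item There are two or three fixed roots, all simple. Then ${\cal X}$ is a sphere, and $\Pi$ is $\{\pm x\}$ or $\{\pm x,\pm1/x\}$ respectively.
\item There is no fixed root, or a single simple one. Then we keep the original sphere. In the second case the complement of $e$ is simply connected, and a single-valued form which is regular in $\sqrt{x-e}$ is regular in $x$.
\item There is a fixed multiple root, which we place at $\infty$. Then ${\cal X}=\CC$, and $\Pi$ is trivial or $\{\pm x\}$.
\end{itemize}
The lift of $\omega_E$ to the cover still has no zeros, and at most one fixed root is left. For rigid $a$ we take ${\cal X}=\CC$. Doing the same with $y$, we have proved the following.

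\begin{lemma}\label{global}
There are null coordinates $x\in{\cal X}$, $y\in{\cal Y}$, where each of ${\cal X},{\cal Y}$ is a sphere or a plane, in which $\Gamma\,dx\,dy$ is meromorphic on ${\cal X}\times{\cal Y}$. The functions $a,b$ are polynomials of degree at most four on a sphere and at most two on a plane. On a plane they are rigid exactly when the degree is zero. If there are poles, then ${\cal X}={\cal Y}$, \eqref{equal} holds with $R$ moving, and the poles lie on the graphs $y=\mu(x)$, $\mu\in\Pi$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification}

The conclusion of the theorem depends only on the plane spanned by $\Phi$ and $G$. We may therefore change the basis of this plane, which replaces $E$ by a fractional linear function of itself. In particular, any one nonzero coefficient of $\Gamma$ can be \emph{normalized} to $1$.

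We also need a remark on the rows K. Suppose that $(a,b)=f_0(E)\sigma_0+f_1(E)\sigma_1$ for two fixed pairs $\sigma_0,\sigma_1$. Then \eqref{darboux} reads $f_0L_0\Gamma+f_1L_1\Gamma=0$, with operators $L_i$ independent of $E$. As the system is not strongly separable, $f_1/f_0$ is a nonconstant quotient of linear functions. We may thus take $(a,b)$ linear in $E$. If $\sigma_0,\sigma_1$ span the pairs of a row K, the table supplies twelve independent solutions: four from the $q_i$ and eight from the $c_j$. By Lemma~\ref{finite} there are no others, so $\Gamma$ belongs to that row. We call this the \emph{dimension argument}.

\subsection{Principal parts}\label{principal}

Assume that there are poles. Multiply $R$ by a function of $E$ so that it becomes a polynomial in $E$, of degree $d\ge1$, all of whose roots vary with $x$. Let $\Gamma=\ell(x,E)\,t^{-k}+\dots$ along the diagonal, with $k\ge1$. The terms of order $t^{-k-1}$ in \eqref{darboux} give
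\begin{equation}\label{lead}
   2R\,\ell_x=(k-2)R_x\,\ell\ .
\end{equation}
Hence $\ell^2$ is a function of $E$ times $R^{k-2}$. Since $\ell$ is linear in $E$, counting the roots in $E$ which vary with $x$ gives $(k-2)d=0$ or $2$. There are three possibilities, in which $q$ is a constant:
\begin{equation}
\begin{aligned}
   k&=4:\quad d=1\ ,\quad \ell=qR\ ;\\
   k&=3:\quad d=2\ ,\quad R=v^2\ ,\quad \ell=qv\ ;\\
   k&=2:\quad \ell=c(E)\ .
\end{aligned}
\end{equation}
For $k=3$ the function $v$ is linear in $E$, so the moving roots of $R$ have even multiplicity. There is at most one fixed root, and its multiplicity must then be even too. Thus $v$ is a polynomial in $x$ of degree at most two.

In each case we can lower the order of the pole by subtracting a multiple of one of the solutions \eqref{poles}, linear in $E$. The same applies on the other graphs $y=\mu(x)$. Therefore
\begin{equation}\label{split}
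   \Gamma=\Gamma^{\rm p}+\Gamma^{\rm e}\ ,
\end{equation}
where $\Gamma^{\rm p}$ is a combination of the solutions \eqref{poles} and their transforms by $\Pi$, and $\Gamma^{\rm e}$ is a solution without poles. Both are linear in $E$. Poles of order three and four cannot occur together.

\subsection{The spherical case}

Let one of ${\cal X},{\cal Y}$ be a sphere. A sphere carries no nonzero holomorphic 1-form, so $\Gamma$ must have poles and $\Gamma^{\rm e}=0$. If all the poles were double, the pair \eqref{equal} at any one energy would serve for all energies.

If there is a pole of order four, $R$ is linear in $E$ and $dx^2/R$ is invariant under $\Pi$. The three possible groups give the rows N, D4 and K1.

If there is a pole of order three, $v$ is a pencil of quadratics without a common root. It can be brought to the form $r_1x^2+r_0$. The only fractional linear maps preserving all these root pairs are $\pm x$, and we get row S1.

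\subsection{Entire solutions}\label{entire}

From now on ${\cal X}={\cal Y}=\CC$. We first treat entire $\Gamma$, and label the cases by $(\deg a,\deg b)$, with a hat on the second entry. By symmetry we assume $\deg a\ge\deg b$. For degrees one and two we write
\begin{equation}
   a=a_1(x-x_E)\qquad\text{and}\qquad a=a_2\bigl[(x-x_E)^2-p\bigr]\ ,
\end{equation}
with coefficients rational in $E$, and similarly for $b$.

In degree two, $\cD_a$ has exactly one monic polynomial eigenfunction of each degree $n$, with eigenvalue $2a_2(n+1)^2$. With $X=x-x_E$ it is
\begin{equation}\label{cheb}
   P_n=X^n-\frac{n-1}{4}\,p\,X^{n-2}+\frac{(n-2)(n-3)}{32}\,p^2X^{n-4}-\dots\ ,
\end{equation}
where only nonnegative powers are kept. For $n\ge2$, $P_n$ determines $x_E$ and $p$, so it depends on $E$.

\begin{lemma}\label{eigen}
Let $a$ be moving and let $\varphi(x,E)\neq0$ be an entire eigenfunction of $\cD_a$ which is linear in $E$.

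{\rm(i)} If $\deg a=1$, the eigenvalue is zero.

{\rm(ii)} If $\deg a=2$, then $\varphi$ is a multiple of $P_n$ with $n\le3$. If $n=3$, then $x_E$ is constant.
\end{lemma}

\pf (i) For a nonzero eigenvalue, $\varphi$ is a multiple of $\sinh(\nu\sqrt X)/\sqrt X$ with $\nu\ne0$. Linearity in $E$ would give a linear relation among three such functions with distinct $x_E$. Near $\infty$, the function $e^{\pm\nu\sqrt X}/\sqrt X$ is $e^{\pm\nu\sqrt x}$ times a holomorphic function of $x^{-1/2}$, and exponentials with different exponents are independent over such functions. The relation would therefore pass to functions $e^{\nu\sqrt{x-x_E}}/\sqrt{x-x_E}$ with a common $\nu$. This is impossible, since they have different singular points.

(ii) The point $\infty$ is a regular singular point of the eigenvalue equation, so $\varphi$ is a polynomial. Normalize it to $P_n$ and let $n\ge3$. The coefficient of $x^{n-1}$ shows that $x_E$ is linear in $E$. Suppose it is not constant. The coefficient of $x^{n-2}$ then gives $p=2nx_E^2+\text{(linear)}$. Hence the coefficient of $x^{n-3}$ has the leading term $2\binom n3x_E^3$, a contradiction.

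So we may take $x_E=0$, and $p$ is linear and nonconstant. For $n\ge4$ the term in $p^2$ is not linear. \epf

The proof of Lemma~\ref{finite} also controls growth. Let $\deg a=2$ and let $b$ be moving. Write \eqref{darboux} in terms of $x\partial_x$ and $\partial_y$. The coefficients are holomorphic in $1/x$, and at $x=\infty$ the ratios are $\lambda_i=b(y,E_i)/a_2(E_i)$. They are distinct for suitable $E_i$ and for $y$ in an open set. Then $x\partial_x$ acts on the twelve functions of the lemma by a bounded matrix. Thus $\Gamma$ grows at most like a power of $|x|$, and \emph{is a polynomial in $x$}.

\subsection{The quadratic-quadratic $(2\hat2)$ case}\label{qq}

Here $\Gamma$ is a polynomial in both variables. It is a combination of the products $P_n(x)\hat P_m(y)$ with $a_2(n+1)^2=b_2(m+1)^2$, where $\hat P_m$ are the eigenfunctions of $\hD_b$. Let $(n,m)$ now denote the highest term, and normalize its coefficient. Then $P_n$ and $\hat P_m$ are the coefficients of $y^m$ and $x^n$ in $\Gamma$, so they are linear in $E$. By Lemma~\ref{eigen} we have $n,m\le3$, and by \eqref{easy} we have $n,m\ge2$.

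If $n\ne m$ there are no lower terms, and $P_n\hat P_m$ is not linear in $E$. So $n=m$ and $a_2=b_2$.

For $n=2$ write $P_2=x^2+\alpha_1x+\alpha_0$ and $\hat P_2=y^2+\beta_1y+\beta_0$, so that
\[
   \Gamma=P_2\hat P_2+\gamma_1\bigl(x+\tfrac12\alpha_1\bigr)\bigl(y+\tfrac12\beta_1\bigr)+\gamma_0\ .
\]
The coefficients of $xy$ and of $x$ are $\alpha_1\beta_1+\gamma_1$ and $\alpha_1\beta_0+\frac12\gamma_1\beta_1$. Both are linear in $E$, so $\alpha_1\beta_1^2$ has no term in $E^3$. By symmetry we may assume that $\beta_1$ is constant, and shift $y$ to make it zero. Then $\beta_0$ is not constant while $\alpha_1\beta_0$ is linear. Hence $\alpha_1$ is constant as well.

For $n=3$, Lemma~\ref{eigen} shows directly that $x_E$ and $y_E$ are constant. In both cases we can thus take $x_E=y_E=0$, with $p$ and $\hat p$ linear and nonconstant. If $\gamma_2$ is the coefficient of $P_2\hat P_2$, then $\gamma_2$ and $\gamma_2p$ are linear, so $\gamma_2$ is constant. This is row D3.

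\subsection{The quadratic-linear $(2\hat1)$ case}

Again $\Gamma$ is a polynomial in $x$, say of degree $n$. Its leading coefficient is an entire eigenfunction of $\hD_b$, linear in $E$, with eigenvalue $2a_2(n+1)^2\neq0$. By Lemma~\ref{eigen}(i) this case does not occur.

\subsection{The quadratic-constant $(2\hat0)$ case}

When $b$ is rigid, the finite-dimensional space of solutions $(\Phi,G)$ is invariant under $\partial_y$. So $\Gamma$ is an exponential polynomial in $y$, with exponents independent of $E$. Its coefficients satisfy a triangular system of ordinary differential equations in $x$ with a regular singular point at $\infty$. Being entire, they are polynomials.

Expanding in the $P_n$ we find
\[
   \Gamma=\sum_nP_n(x)\bigl(\gamma_n^+e^{(n+1)\kappa y}+\gamma_n^-e^{-(n+1)\kappa y}\bigr)\ ,\qquad\kappa^2=a_2/b\ .
\]
Thus $\kappa$ is constant, and we scale it to $1$. Each $\gamma_n^\pm P_n$ is linear in $E$, so $n\le3$. By \eqref{easy} some $n\ge2$ occurs, and we normalize a coefficient with the largest $n$.

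If $x_E$ is constant, shift it to zero. Then $p$ is linear and nonconstant, the $\gamma_3^\pm$ and $\gamma_2^\pm$ are constant, and the other coefficients are linear. This is row K4.

If $x_E$ is not constant, $n=3$ is absent, and $P_2=x^2+\alpha_1x+\alpha_0$ is linear in $E$ with $\alpha_1$ nonconstant. The $\gamma_2^\pm$ and $\gamma_1^\pm$ are then constant. By \eqref{cheb}, $a/b=x^2+\alpha_1x+4\alpha_0-\frac34\alpha_1^2$. This is row S3.

\subsection{The linear-linear $(1\hat1)$ case}

In the variables $X=(x-x_E)/a_1$ and $Y=(y-y_E)/b_1$, equation \eqref{darboux} becomes
\[
   2X\Gamma_{XX}+3\Gamma_X=2Y\Gamma_{YY}+3\Gamma_Y\ .
\]
It has, up to a factor, one homogeneous polynomial solution of each degree $k-1$, namely
\begin{equation}\label{hk}
\begin{split}
   h_k&=\frac{(\sqrt X+\sqrt Y)^{2k}-(\sqrt X-\sqrt Y)^{2k}}{4\sqrt{XY}}\\
      &=\sum_j(-1)^j\binom{k-1-j}{j}(2X+2Y)^{k-1-2j}(X-Y)^{2j}\ .
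\end{split}
\end{equation}
As a polynomial in $X$ and $Y$ it is symmetric and has positive coefficients. The Taylor series of $\Gamma$ at $X=Y=0$ is a sum of multiples of the $h_k$.

Suppose first that $\lambda=b_1/a_1$ depends on $E$. Multiply \eqref{darboux} by $x$ and write it in terms of $x\partial_x$ and $y\partial_y$. As $x\to\infty$ with $y/x$ near a fixed nonzero value, the coefficients stay bounded and the ratios tend to $\lambda(E_i)\,x/y$, which are distinct for suitable $E_i$. As in Sect.~\ref{entire}, $\Gamma$ has polynomial growth on an open cone of complex lines, so it is a polynomial.

Its leading form is a multiple of $h_k(x/a_1,y/b_1)$. If $k\ge3$, three consecutive coefficients show that $\gamma$, $\gamma\lambda$ and $\gamma\lambda^2$ are linear in $E$ for some $\gamma\ne0$. This forces $\lambda$ to be constant. If $k\le2$, then \eqref{easy} holds. Both are contradictions, so $\lambda$ is constant and we scale to $a_1=b_1=1$.

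Put $s_E=x_E+y_E$ and $t_E=x_E-y_E$. If $t_E$ is constant, shift it to zero. The dimension argument then gives row K3.

Let $t_E$ be nonconstant, and let $E=e(t)$ be a local inverse. By \eqref{hk}, for fixed $s$ the function $\Gamma$ is even about $t=t_E$. Hence $\Phi_t=eG_t$ and $\Phi_{ttt}=eG_{ttt}$. It follows that the Wronskian
\[
   \Phi_{tt}G_t-\Phi_tG_{tt}=e'G_t^2
\]
does not depend on $t$. If it is zero, then $G_t=\Phi_t=0$. Otherwise $G_t$ and $\Phi_t$ are algebraic and entire in $t$, hence polynomials. Two polynomials with a constant nonzero Wronskian have degree at most one. In either case $\Gamma_{ttt}=0$, and \eqref{hk} gives $k\le4$.

With $\tilde s=s-s_E$ and $\tilde t=t-t_E$ we therefore have
\[
   \Gamma=\gamma_4(2\tilde s^3-\tilde s\tilde t^{\,2})+\gamma_3(4\tilde s^2-\tilde t^{\,2})+\gamma_2\tilde s+\gamma_1\ .
\]
By \eqref{easy} we have $\gamma_4\ne0$, and we normalize it. Put $\nu=s_E-\gamma_3$. The coefficients of $st$, $t^2$, $t$ and $s^2$ are
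\[
   2t_E\ ,\qquad\nu\ ,\qquad-2\nu t_E\ ,\qquad-2s_E-4\nu\ .
\]
So $t_E$ and $s_E$ are linear and $\nu$ is constant. A shift of $s$ makes $\nu=0$, and we obtain row D1.

\subsection{The linear-constant $(1\hat0)$ and constant-constant $(0\hat0)$ cases}

In the first case $\Gamma$ is again an exponential polynomial in $y$. For a nonzero exponent, the coefficient of the highest power of $y$ would be an eigenfunction excluded by Lemma~\ref{eigen}(i). Hence $\Gamma$ is a polynomial in $y$.

Write $\Gamma=\sum_j\gamma_j(y)(x-x_E)^j$ and $\lambda=b/a_1$. Then \eqref{darboux} gives $(j+1)(j+\frac32)\gamma_{j+1}=\lambda\gamma_j''$. So $\Gamma$ is a polynomial in $x$ as well. If $\gamma_0$ has degree $n\le3$, then $\Gamma_{xx}=0$. If $n\ge4$, the coefficients of $y^n$, $xy^{n-2}$ and $x^2y^{n-4}$ are nonzero constant multiples of $\gamma$, $\gamma\lambda$ and $\gamma\lambda^2$, for some $\gamma\neq0$. Thus $\lambda$ is constant. We scale it to $\frac14$, and the dimension argument gives row K5.

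In the second case the dimension argument applies at once and gives row K6.

\subsection{The planar case with poles}

It remains to consider \eqref{split} with ${\cal X}={\cal Y}=\CC$ and $\Gamma^{\rm p}\ne0$. If $\deg R=1$, the dimension argument gives row K3.

Let $\deg R=2$. By Sect.~\ref{entire}, $\Gamma^{\rm e}=\sum_n\gamma_nP_n(x)P_n(y)$ is a finite sum. If some $n\ge2$ occurs, the argument of Sect.~\ref{qq} applies to $\Gamma^{\rm e}$. After a shift it gives $R=r_1x^2+r_0$ with $d=1$, and $\Gamma^{\rm e}$ as in row D3 with equal polynomials $a$ and $b$. Adding the poles on $y=\pm x$ we obtain row K2.

Otherwise $\Gamma^{\rm e}=\gamma_1(x-x_E)(y-x_E)+\gamma_0$, where $\gamma_1$ and $\gamma_1x_E$ are linear in $E$. If all the poles were double, $\Gamma$ would have the last form in \eqref{easy}. So there is a pole of order three or four.

If $x_E$ is constant, $R$ cannot be a square, because it is moving. Then $d=1$ and we are again in row K2.

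If $x_E$ is not constant, $\Pi$ is trivial. For a pole of order four, $R=r_2x^2+r_1x+r_0$ is linear in $E$ and $x_E=-r_1/(2r_2)$. Hence $\gamma_1$ is a constant multiple of $r_2$, which is row D2. For a pole of order three, $v=r_1x+r_0$ and $x_E=-r_0/r_1$. Hence $\gamma_1$ is a constant multiple of $r_1$, which is row S2.

This completes the proof of Theorem~\ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comments and conclusions}

We have determined the analytic natural systems in two dimensions which are separable at every energy, for any kinetic metric. The separating variables can depend on the energy only in fourteen explicit ways. The conformal Killing tensor can always be chosen of degree at most two in the energy, so that separability at sufficiently many energies implies integrability with an invariant of degree at most six.

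The families do go beyond strong separability. Suppose that $\Gamma$ is taken from the table, with a pole of order $k\ge3$ on the diagonal and with $R$ moving. By \eqref{cand}, any solution $(a,b)$ continues analytically to the diagonal. There the two leading orders of \eqref{darboux} give $a=b$ and equation \eqref{lead} with $a$ in place of $R$. Hence $a$ is proportional to $R(x,E)$, and no pair serves for all energies. For instance, row N contains the systems on the sphere whose conformal factor and potential times that factor are two quadratic forms. At each energy one has a Neumann problem, and its principal axes turn with the energy unless the two forms commute.

Row K6 contains a simple system on the Minkowski plane,
\begin{equation}
   H=\frac{y^2-p_xp_y}{x^2}\ ,\qquad I=p_x^2-Hp_y^2+4Hxy\ ,
\end{equation}
with flat coordinates $x^3/3$ and $y$. Here $(a,b)=(1,-E)$. The separation is of Hamilton-Jacobi type for $E<0$, linear/null for $E=0$ and complex/harmonic for $E>0$. A pair valid at all energies would satisfy
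\[
   x^2a''+6xa'+4a=x^2b''\ ,\qquad y^2b''+6yb'+4b=y^2a''\ .
\]
These equations force $a''$ and $b''$ to be constants with $b''=9a''$ and $a''=9b''$, and then $a=b=0$. So all three structures of \cite{pr} occur in one system which is not strongly separable.

The result has some limits. The classification is local and complex, and we have not enumerated the real forms of each row. The rows overlap for special values of the constants, and they contain strongly separable members, such as those with all $q_i=0$. The degrees four and six are upper bounds, and particular members have invariants of lower degree.

Two questions seem natural. The first is to find the least number of energies that can replace $106$, which comes from a rough count of degrees. The second is whether analyticity can be weakened to smoothness, since our proof depends on continuation to complex values of the coordinates.

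\end{document}
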